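\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Leighton's Theorem by Permuting Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodhouse extended Leighton's common covering theorem from graphs to graphs with fins.
We give a short proof of his theorem that uses no measure, groupoid, weights or gluing equations.
The fundamental group of the first space is made to permute a finite set of partial coverings of the second, and the stabilizer of any one of them defines a common finite cover.
The argument applies to all finite complexes with free fundamental group, and it also yields the symmetry restricted form of Leighton's theorem.
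\end{abstract}

\maketitle

Two finite graphs that are covered by the same tree are also covered by the same finite graph.
This is Leighton's theorem~\cite{Leighton}, which Angluin and Gardiner had obtained for regular graphs~\cite{AG}.
Bass and Kulkarni derived it from their theory of tree lattices~\cite{BK}, and Neumann gave an account of both proofs for coloured graphs~\cite{Neumann}.
Woodhouse extended the theorem to graphs with fins, with consequences for line patterns in free groups and for quasi-isometric rigidity~\cite{Woodhouse,SW}.

Take a finite connected graph $Y$ and finitely many closed combinatorial geodesics in it, viewed as one map from a disjoint union of subdivided circles to $Y$.
The mapping cylinder of this map is a finite square complex, called a \emph{graph with fins}.
Our purpose is to give a simpler proof of the main theorem of~\cite{Woodhouse}:

\begin{thm}[Woodhouse] \label{thm:fins}
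Any two compact graphs with fins whose universal covers are isomorphic have a common finite cover.
\end{thm}

A graph with fins deformation retracts to $Y$, so its fundamental group is free.
We need no other property of it.
Let a \emph{complex} be a connected cube complex or simplicial complex, and let all coverings and isomorphisms be \emph{combinatorial}, meaning that they take each open cell isometrically onto an open cell.
Theorem~\ref{thm:fins} is then a special case of the following statement, which we prove from elementary covering space theory.

\begin{thm} \label{thm:free}
For $i=1,2$, let $p_i : \tX \to X_i$ be a universal covering of a finite complex, with deck group $\Gamma_i$.
If $\Gamma_1$ is free, then it has a finite index subgroup $\Gamma_0$ such that $\tX/\Gamma_0$ covers $X_2$.
\end{thm}

Woodhouse assembles the common cover from vertex neighbourhoods equipped with maps to both spaces.
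The numbers of copies of these pieces must satisfy a system of gluing equations, which he solves with the Haar measure of the unimodular group $\Aut(\tX)$.
Shepherd found a finite substitute for the measure, computing the multiplicities from a groupoid of maps between stars, and proved a version for graphs of objects~\cite{Shepherd}.
Bridson and Shepherd then proved the common covering theorem for simplicial complexes with free fundamental groups, by using walls and panel collapse to reduce it to a result of~\cite{Shepherd}; see~\cite{BS}.
So it is the proof of Theorem~\ref{thm:free}, and not its statement, that we offer as new.
The known strategies are compared in~\cite{Touikan}.
That of Bass and Kulkarni relies on a common overlattice, which need not exist once there are fins~\cite{Overlattices}.

Our observation is that there are no multiplicities to find if all the pieces have the same domain.
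We fix one large finite subcomplex $D \subseteq \tX$ and consider the restrictions to $D$ of the coverings $\tX \to X_2$, taking each restriction exactly once.
A single count shows that each free generator of $\Gamma_1$ can be made to permute this finite set so that the maps agree on overlaps.

Several ingredients are borrowed.
The use of all the local maps induced by $\Aut(\tX)$ comes from the admissible pairs of~\cite{Woodhouse}, and the set of all coverings onto a fixed graph is studied in~\cite{BS}.
Lemma~\ref{lem:count} is an orbit-stabilizer count of the kind made in~\cite{Woodhouse,Shepherd}.
Producing a periodic object by choosing a permutation for each free generator is the method Bowen uses for subshifts over free groups~\cite[Section 2]{Bowen}.
There too the set being permuted is built from a solution of weight equations, supplied by an invariant measure, and this is the step that we avoid.

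\subsection{Applications to symmetry restriction}

The proof of Theorem~\ref{thm:free} also controls the resulting covering $\Phi : \tX \to \tX/\Gamma_0 \to X_2$.
Let $G \leqslant \Aut(\tX)$ contain $\Gamma_1$ and $\Gamma_2$, and let $Z \subseteq \tX$ be a finite subcomplex.
Then we can arrange that on each $\Gamma_1$-translate of $Z$ the map $\Phi$ agrees with $p_2 g$ for some $g \in G$ (Remark~\ref{rem:control}).
This recovers the following theorem of Shepherd and of Gardam and Woodhouse~\cite{Shepherd}, which answered a question from~\cite{Neumann}.

\begin{thm}
Let $T$ be a tree, and let $\Gamma_1, \Gamma_2 \leqslant G \leqslant \Aut(T)$, where each $\Gamma_i$ acts freely and cocompactly.
For every $R \in \mathbb{N}$ there is an $h \in \Aut(T)$ such that $h\Gamma_1h^{-1}$ is commensurable with $\Gamma_2$, and $h$ agrees with an element of $G$ on the $R$-ball about each vertex.
\end{thm}

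\begin{proof}
Put $X_i = T/\Gamma_i$, and let $Z$ contain an $R$-ball from each $\Gamma_1$-orbit.
The covering $\Phi$ is universal, so $\Phi = p_2h$ with $h \in \Aut(T)$.
Since $\Phi$ is $\Gamma_0$-invariant we have $h\Gamma_0h^{-1} \leqslant \Gamma_2$, and the index is finite because $T/\Gamma_0$ is finite.
On any $R$-ball $p_2h = p_2g$ for some $g \in G$.
By uniqueness of lifts, $h$ agrees on that ball with an element of $\Gamma_2 g \subseteq G$.
\end{proof}

\section{Charts and their extensions} \label{sec:charts}

We keep the notation of Theorem~\ref{thm:free}.
Fix a group $G \leqslant \Aut(\tX)$ that contains $\Gamma_1$ and $\Gamma_2$; for Theorems~\ref{thm:fins} and~\ref{thm:free} one may take $G = \Aut(\tX)$.

A \emph{chart} on a finite subcomplex $A \subseteq \tX$ is a map $A \to X_2$ of the form $p_2g|_A$ with $g \in G$.
Write $\C(A)$ for the set of charts on $A$.
It is nonempty, and it is finite because there are only finitely many combinatorial maps between two finite complexes.

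\begin{lem} \label{lem:count}
Let $A \subseteq D$ be nonempty, finite, connected subcomplexes of $\tX$.
Every chart on $A$ extends to exactly $|\C(D)|/|\C(A)|$ charts on $D$.
\end{lem}

\begin{proof}
It is enough to show that the number of extensions does not depend on the chart.
Let $K \leqslant G$ be the pointwise stabilizer of $A$, and let $p = p_2g$ with $g \in G$.
We check that $k|_D \mapsto pk|_D$ is a bijection from the fixed set $\{\, k|_D : k \in K \,\}$ to the set of charts on $D$ extending $p|_A$.

If $pk = pk'$ on $D$, then $k|_D$ and $k'|_D$ are lifts of the same map through the covering $p$.
They agree on $A$ and $D$ is connected, so they are equal.
This proves injectivity.

For surjectivity, suppose that $p_2h = p_2g$ on $A$, where $h \in G$.
Multiplying $h$ on the left by an element of $\Gamma_2$, which does not change $p_2h$, we may assume that $h$ and $g$ agree at one point of $A$.
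As $A$ is connected, they then agree on all of $A$.
Hence $k = g^{-1}h$ lies in $K$, and $p_2h = pk$.
\end{proof}

\section{Proof of the Main Theorem} \label{sec:proof}

\subsection{Choosing the domain}

Let $S$ be a free basis of $\Gamma_1$, which is finite because $X_1$ is, and let $|\gamma|$ denote word length.
Choose a finite subcomplex $B \subseteq \tX$ such that the $\Gamma_1$-translates of its interior cover $\tX$.
Since $\Gamma_1$ acts properly, there is an $n$ such that $\gamma B \cap B = \emptyset$ whenever $|\gamma| > n$.
Now choose finite connected subcomplexes $A$ and $D$ with
\[
 A \supseteq \bigcup_{|\gamma| \leq n} \gamma B
 \qquad \text{and} \qquad
 D \supseteq A \cup \bigcup_{s \in S} sA .
\]

\subsection{Permuting the charts}

\begin{prop} \label{prop:action}
There is an action of $\Gamma_1$ on $\C(D)$ such that
\[
 (\gamma \cdot f)(\gamma x) = f(x)
\]
whenever $f \in \C(D)$, $\gamma \in \Gamma_1$, and both $x$ and $\gamma x$ lie in $B$.
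\end{prop}

\begin{proof}
Let $s \in S$.
The map $\varphi \mapsto \varphi s^{-1}$ is a bijection $\C(A) \to \C(sA)$.
By Lemma~\ref{lem:count}, applied to $A \subseteq D$ and to $sA \subseteq D$, the charts $\varphi$ and $\varphi s^{-1}$ therefore have the same number of extensions to $D$.
For each $\varphi \in \C(A)$, choose any bijection from the extensions of $\varphi$ to those of $\varphi s^{-1}$.
Together these bijections form a permutation $f \mapsto s \cdot f$ of $\C(D)$ satisfying
\begin{equation} \label{eq:step}
 (s \cdot f)(sa) = f(a) \qquad \text{for all } f \in \C(D) \text{ and } a \in A.
\end{equation}
As $\Gamma_1$ is free on $S$, these permutations define an action of $\Gamma_1$.

Fix $f \in \C(D)$ and $x \in B$.
For $|\gamma| \leq n$ we have $\gamma x \in A$, so we may put $q(\gamma) = (\gamma \cdot f)(\gamma x)$.
If $s \in S$ and both $\gamma$ and $s\gamma$ have length at most $n$, then~\eqref{eq:step}, applied to the chart $\gamma \cdot f$ and the point $\gamma x$, gives $q(s\gamma) = q(\gamma)$.
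Thus deleting the leftmost letter $s^{\pm 1}$ of a reduced word does not change $q$, and so $q(\gamma) = q(1) = f(x)$ for all $|\gamma| \leq n$.
This includes every $\gamma$ with $\gamma x \in B$.
\end{proof}

\subsection{The common cover}

Fix $f \in \C(D)$ and let $\Gamma_0 \leqslant \Gamma_1$ be its stabilizer.
It has finite index because $\C(D)$ is finite.
Define $\Phi : \tX \to X_2$ by
\[
 \Phi(y) = (\gamma \cdot f)(\gamma y), \qquad \text{where } \gamma \in \Gamma_1 \text{ is any element with } \gamma y \in B.
\]
A second choice $\gamma'$ gives the same value, by Proposition~\ref{prop:action} applied to the chart $\gamma \cdot f$, the element $\gamma'\gamma^{-1}$ and the point $\gamma y$.
If $\tau \in \Gamma_0$, then $\gamma\tau^{-1}$ carries $\tau y$ into $B$, so
\[
 \Phi(\tau y) = (\gamma\tau^{-1} \cdot f)(\gamma y) = (\gamma \cdot f)(\gamma y) = \Phi(y).
\]
Hence $\Phi$ descends to the finite cover $\widehat{X} = \tX/\Gamma_0$ of $X_1$.

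If $\gamma \cdot f = p_2g|_D$, then $\Phi$ agrees on $\gamma^{-1}B$ with the covering $p_2g\gamma$.
The interiors of the subcomplexes $\gamma^{-1}B$ cover $\tX$, so $\Phi$ is a combinatorial local homeomorphism, and so is the induced map $\widehat{X} \to X_2$.
A local homeomorphism between compact connected Hausdorff spaces is a finite covering.
This proves Theorem~\ref{thm:free}, and with it Theorem~\ref{thm:fins}. \qed

\begin{rem} \label{rem:control}
We have just seen that on each $\Gamma_1$-translate of $B$ the map $\Phi$ agrees with an element of $p_2G$, and $B$ may be chosen to contain any given finite subcomplex $Z$.
In particular, suppose that the identification of the universal covers respects the underlying graphs, or colours or orientations of cells.
Taking $G$ to be the group of automorphisms that preserve this structure, we obtain coverings $\widehat{X} \to X_i$ that preserve it too.
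\end{rem}

\end{document}
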